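\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newenvironment{remark}{\begin{rema}}{\hfill$\triangle$\end{rema}}

\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\dv}{\partial_v}
\newcommand{\dbv}{\partial_{\bar v}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Limits of metrics on numerically flat Higgs bundles]
{Limits of metrics on numerically flat\\ Higgs bundles}
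\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Bruzzo and Gra\~na Otero that a
Higgs bundle on a compact K\"ahler manifold is 1-H-nflat exactly when it is
an iterated extension of Hermitian flat Higgs bundles. The metrics occurring
in the definition, suitably normalized, subconverge to a possibly degenerate
Hermitian form. We show that the kernel of this form is a Higgs subbundle,
and that the form is a flat metric on the quotient. The proof makes no use of
stability, of the Hitchin-Kobayashi correspondence, or of the second Chern
class.
\end{abstract}
\maketitle

\section{Introduction}
A line bundle on a compact K\"ahler manifold is numerically effective (nef)
if it has metrics whose curvature has an arbitrarily small negative part. The
notion extends to vector bundles, and a bundle which is nef together with its
dual is called numerically flat. Demailly, Peternell and Schneider
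\cite[Thm.~1.18]{DPS94} showed that such bundles are iterated extensions of
Hermitian flat ones.

For Higgs bundles, Bruzzo and Gra\~na Otero \cite{BG07} combined de Cataldo's
metric version of nefness \cite{dC98} with the Hitchin-Simpson connection,
and so defined 1-H-nef and 1-H-nflat Higgs bundles. Their structure theorem
\cite[Thm.~3.16]{BG07} says that a Higgs bundle is 1-H-nflat if and only if
it is filtered by Higgs subbundles with Hermitian flat quotients; in
particular its Chern classes vanish. They first prove semistability, then
show that a stable subsheaf of degree zero is a subbundle, and finally obtain
a flat metric on it from a computation of $c_2$ and from Simpson's existence
theorem for Hermitian-Yang-Mills metrics \cite{S88}.

The later arguments known to us also solve a nonlinear equation. Nie and Zhang
\cite{NZ15} use the Yang-Mills-Higgs flow to filter semistable Higgs bundles
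with vanishing Chern numbers, extending \cite[Thm.~2]{S92} to K\"ahler
manifolds. For ordinary bundles, Li, Nie and Zhang \cite{LNZ19} treat a class
of non-K\"ahler manifolds by way of semistability and Chern numbers. Cao, Deng
and Matsumura \cite{CDM26} treat all compact complex manifolds and dispense
with $c_2$, but they use Hermitian-Einstein metrics and the positivity of
direct images.

The purpose of this paper is to show that no equation has to be solved,
because the flat metric is a limit of the metrics supplied by the hypothesis.
If $\fE^*$ is 1-H-nef, then $\fE$ has metrics of almost seminegative
curvature. After rescaling, they subconverge to a nonzero semipositive form
$H$. If $\fE$ is 1-H-nef as well, then $\ker H$ is a Higgs subbundle and $H$
is a flat metric on $\fE/\ker H$. The theorem follows by induction on the
rank. Besides standard facts on Sobolev spaces, we need only three classical
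properties of plurisubharmonic functions, stated in Section \ref{tools}.

Several ideas are borrowed. Producing a subsheaf from a degenerating sequence
of normalized metrics is the method of Uhlenbeck and Yau \cite{UY86}; a limit
of metrics, on the projectivized bundle, is also central to \cite{CDM26}. That
nefness forces Lelong numbers to vanish is the idea of
\cite[Prop.~1.16]{DPS94}. For ordinary bundles and nondegenerate singular
metrics, the principle that a semidefinite curvature with zero trace must
vanish is found in the work of Raufi \cite{R15} and Cao-P\u aun \cite{CP17}.
The step which makes the present proof short is Lemma \ref{rankone}. There the
vanishing of a Lelong number shows at once that the kernel is holomorphic and
has no singularities, so that the regularity theorem for weakly holomorphic
subbundles \cite{UY86,P05} is not needed.

The paper is arranged as follows. Section \ref{metrics} contains the
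definitions and some curvature computations. In Section \ref{limits} we
construct the limit $H$ and show that it defines a flat quotient. In Section
\ref{filtration} we deduce the theorem.

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, with
K\"ahler form $\omega$. Chern classes are taken in real cohomology, and
$\deg E=\int_Xc_1(E)\cdot\omega^{n-1}$.

\begin{defin}
A Higgs bundle $\fE=(E,\phi)$ consists of a holomorphic vector bundle $E$ and
a holomorphic $\operatorname{End}(E)$-valued 1-form $\phi$ with
$\phi\wedge\phi=0$. A Higgs subbundle is a holomorphic subbundle preserved by
$\phi$.
\end{defin}

\section{Metrics and curvature on Higgs bundles}\label{metrics}

\subsection{Main definitions}
By a metric we mean a smooth positive definite Hermitian metric. Given a
metric $h$ on $\fE$, let $D=D'+\bar\partial$ be its Chern connection, $R$ the
curvature of $D$, and $\phi^*$ the adjoint of $\phi$. The Hitchin-Simpson
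connection $\D=D+\phi+\phi^*$ has curvature
\begin{equation}\label{curv}
\cR_h=R+[\phi,\phi^*]+D'\phi+\bar\partial\phi^*.
\end{equation}
For a tangent vector $v$ of type $(1,0)$ we put $\phi_v=\phi(v)$ and consider
the selfadjoint endomorphism
$$\Theta_h(v)=\cR_h(v,\bar v)=R(v,\bar v)+[\phi_v,\phi_v^*].$$
We write $\Theta_h\le c$ if $\Theta_h(v)\le c|v|^2\Id$ for all $v$, where
$|v|^2=-i\omega(v,\bar v)$, and similarly for lower bounds.

\begin{defin}[\cite{BG07}]
A Higgs bundle $\fE$ is
\begin{enumerate}
\item 1-H-nef if for each $\xi>0$ it has a metric $h$ with $\Theta_h\ge-\xi$;
\item 1-H-nflat if $\fE$ and $\fE^*$ are 1-H-nef;
\item Hermitian flat if it has a metric $h$ with $\cR_h=0$.
\end{enumerate}
\end{defin}

In \cite{BG07} the first condition is written as an inequality between
Hermitian forms on the decomposable tensors $v\otimes s$, which is the same up
to the normalization of $\xi$.

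The connection $\D$ is compatible with duals, tensor products and exterior
powers. Hence curvature bounds are reversed by duality, are added in tensor
products, and are multiplied by $p$ in $p$-th exterior powers. In particular,
tensor products and exterior powers of 1-H-nef Higgs bundles are 1-H-nef, and
$\fE^*$ is 1-H-nef if and only if $\fE$ has metrics with $\Theta_h\le\xi$ for
all $\xi>0$. On a line bundle $\Theta_h$ is the Chern curvature, so that a
1-H-nef line bundle has nonnegative degree.

In local computations we fix holomorphic coordinates and a holomorphic frame,
let $v$ have constant coefficients, and put $\Delta_v=\dv\dbv$. We identify $h$
with the matrix such that $h(s,t)=t^\dagger hs$, where $\dagger$ is the
conjugate transpose. Then $R(v,\bar v)=-\dbv(h^{-1}\dv h)$ and
$\phi_v^*=h^{-1}\phi_v^\dagger h$, whence
\begin{equation}\label{local}
\Delta_vh+\phi_v^\dagger h\phi_v+h\,\Theta_h(v)
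=(\dbv h)h^{-1}(\dv h)+h\phi_vh^{-1}\phi_v^\dagger h.
\end{equation}

\subsection{Subbundles and flatness}
The three statements below are standard; we include their proofs.

\begin{lemma}\label{sub}
A bound $\Theta_h\le c$ is inherited by Higgs subbundles, and a bound
$\Theta_h\ge c$ by Higgs quotient bundles.
\end{lemma}

\begin{proof}
For a local holomorphic section $s$, equation \eqref{local} reads
$$h(\Theta_h(v)s,s)=-\Delta_v|s|^2-|\phi_vs|^2+|D_vs|^2+|\phi_v^*s|^2.$$
Let $s$ be a section of a Higgs subbundle $S$. In the same formula for $S$ the
first two terms on the right are unchanged, while $D_vs$ and $\phi_v^*s$ are
replaced by their orthogonal projections to $S$. This gives the first claim,
and the second is its dual.
\end{proof}

\begin{corol}\label{trace}
If $g$ and $h$ are metrics on $\fE$ with $\Theta_g\ge-\xi$ and
$\Theta_h\le\epsilon$, then
$i\partial\bar\partial\log\tr_gh\ge-(\xi+\epsilon)\,\omega$.
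\end{corol}

\begin{proof}
The metric $g^*\otimes h$ on $\fE^*\otimes\fE$ satisfies
$\Theta\le\xi+\epsilon$. The identity spans a Higgs line subbundle, and its
squared norm is $\tr_gh$. Apply Lemma \ref{sub}.
\end{proof}

\begin{lemma}\label{twozero}
If $\Theta_h(v)=0$ for all $v$, then $\cR_h=0$.
\end{lemma}

\begin{proof}
By polarization $R=-[\phi,\phi^*]$. By \eqref{curv} it remains to show that
the $(2,0)$-form $\psi=D'\phi$ vanishes, since $\bar\partial\phi^*=\psi^*$. We
may assume $n\ge2$. From $\bar\partial\phi=0$ and $\phi\wedge\phi=0$ we get
$\bar\partial\psi=[R,\phi]=-[[\phi,\phi^*],\phi]=0$. Therefore
$$\int_X\tr(\psi\wedge\psi^*)\wedge\omega^{n-2}
=\int_Xd\big(\tr(\psi\wedge\phi^*)\wedge\omega^{n-2}\big)=0.$$
The first integrand is a nonzero constant times $|\psi|^2\omega^n$.
\end{proof}

\section{Limits of metrics on numerically effective Higgs bundles}
\label{limits}

\subsection{Analytic tools}\label{tools}
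A function $u\in L^1(X)$ is called $c\omega$-psh if
$i\partial\bar\partial u\ge-c\omega$. Such functions, and local
plurisubharmonic (psh) functions, are identified with their canonical upper
semicontinuous representatives; an inequality between them which holds almost
everywhere (a.e.) then holds everywhere. The Lelong number
$$\nu(u,x)=\lim_{t\to0}\frac{\sup_{B(x,t)}u}{\log t}$$
is insensitive to bounded changes of $u$, and
$\nu(\max_ju_j,x)=\min_j\nu(u_j,x)$ for a finite family. We put
$\nu(-\infty,x)=+\infty$. We shall use the following facts.
\begin{itemize}
\item[(a)] The $c\omega$-psh functions with maximum $0$ form a compact subset
of $L^1(X)$ \cite[Chap.~8]{GZ17}.
\item[(b)] There is a constant $C_X$ such that $\nu(u,x)\le C_X\,c$ for every
$c\omega$-psh function $u$. Indeed, Lelong numbers are bounded by a constant
times the mass of the closed positive current
$c\omega+i\partial\bar\partial u$ \cite[Chap.~III, \S5]{D12}, and this mass is
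$c\int_X\omega^n$.
\item[(c)] If $u$ is psh and $\nu(u,x)<1$, then $e^{-2u}$ is integrable near
$x$ (Skoda \cite{Sk72}).
\end{itemize}

We also need the Leibniz rule in the algebra
$\W=W^{1,2}_\loc\cap L^\infty_\loc$. A distribution
$M\in L^1_\loc+W^{-1,2}_\loc$ can be evaluated on any compactly supported
$f\in\W$, as the limit of its values on the mollifications of $f$. The limit
exists because these converge to $f$ in $W^{1,2}$ and boundedly a.e. Thus $M$
can be multiplied by elements of $\W$, and $f\,\partial g=\partial(fg)-g\,\partial f$
for $f\in\W$, $g\in L^2_\loc$. Since mollification preserves semipositivity,
$\tr(PM)\ge0$ whenever $P$ and $M$ are semipositive matrices with entries in
$\W$ and in $L^1_\loc+W^{-1,2}_\loc$ respectively. Finally, if $A$ is a
positive Hermitian matrix with entries in $\W$ and with locally bounded
inverse, then $A^{-1}$ has entries in $\W$, and
\begin{equation}\label{leibniz}
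\begin{gathered}
A^{-1}\big(\Delta_vA-(\dbv A)A^{-1}(\dv A)\big)=\dbv(A^{-1}\dv A),\\
\tr(A^{-1}\dv A)=\dv\log\det A.
\end{gathered}
\end{equation}

\subsection{Limit forms}

\begin{lemma}\label{compact}
Let $h_k$ be metrics on $\fE$, bounded above by a fixed metric, such that
$\Theta_{h_k}\le\epsilon_k$ with $\epsilon_k\to0$. Then a subsequence converges
a.e.~to a semipositive Hermitian form $H$ with the following properties.
\begin{itemize}
\item[(i)] In any local holomorphic frame the entries of $H$ are in $\W$, and
for each $v$ there are matrices $B$, $C$ with entries in $L^2_\loc$ such that
\begin{gather}
\dbv H=BH^{1/2},\qquad H\phi_v=CH^{1/2},\label{first}\\
\Delta_vH+\phi_v^\dagger H\phi_v\ge BB^\dagger+CC^\dagger.\label{second}
\end{gather}
\item[(ii)] If $H$ is not a.e.~zero and $g$ is a metric with
$\Theta_g\ge-\xi$, then $\log\tr_gH$ is $\xi\omega$-psh.
\end{itemize}
\end{lemma}

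\begin{proof}
Put $B_k=(\dbv h_k)h_k^{-1/2}$ and $C_k=h_k\phi_vh_k^{-1/2}$. By
\eqref{local},
$$\Delta_vh_k+\phi_v^\dagger h_k\phi_v+\epsilon_k|v|^2h_k
\ge B_kB_k^\dagger+C_kC_k^\dagger.$$
Integrate the trace against a cutoff function and move $\Delta_v$ onto the
cutoff. As $h_k$ is bounded, we find that $B_k$ and $C_k$ are bounded in
$L^2_\loc$. So are $\dbv h_k=B_kh_k^{1/2}$ and its conjugate transpose
$\dv h_k$. By Rellich's theorem, a subsequence of $h_k$ converges a.e.~on $X$
to a form $H$ with entries in $\W$.

Let $B$ and $C$ be weak limits of $B_k$ and $C_k$ along a further subsequence.
Since $h_k^{1/2}\to H^{1/2}$ strongly in $L^2_\loc$, we obtain \eqref{first}.
For a semipositive test matrix $\Phi$, the integral
$\int\tr(\Phi BB^\dagger)=\|\Phi^{1/2}B\|_{L^2}^2$ is weakly lower
semicontinuous in $B$, and likewise for $C$. This gives \eqref{second}.

As for (ii), the functions $\log\tr_gh_k$ are $(\xi+\epsilon_k)\omega$-psh by
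Corollary \ref{trace}. Their maxima are bounded above, and also below because
$H$ is not a.e.~zero. By (a) a subsequence converges in $L^1$, necessarily to
$\log\tr_gH$.
\end{proof}

\begin{defin}
A \emph{limit form} on $\fE$ is a form $H$, not a.e.~zero, which is the
a.e.~limit of a sequence of metrics as in Lemma \ref{compact}.
\end{defin}

\begin{corol}\label{exists}
If $\fE\ne0$ and $\fE^*$ is 1-H-nef, then $\fE$ has a limit form.
\end{corol}

\begin{proof}
Fix a metric $g$ and choose $h_k$ with $\Theta_{h_k}\le1/k$. Multiplying $h_k$
by a constant, we arrange that $u_k=\log\tr_gh_k$ has maximum $0$. Then
$h_k\le g$, so that Lemma \ref{compact} applies. By Corollary \ref{trace} and
(a), a subsequence of $u_k$ converges a.e.~to an integrable function $u$.
Hence the limit $H$ satisfies $\tr_gH=e^u>0$ a.e.
\end{proof}

\subsection{The quotient defined by a limit form}
We begin with forms of rank one, for which the Higgs terms in \eqref{second}
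can be dropped.

\begin{lemma}\label{rankone}
Let $G$ be a limit form on a 1-H-nef Higgs bundle $\fV=(V,\phi)$, of rank at
most one a.e. Then $\ker G$ coincides a.e.~with a holomorphic subbundle $N$ of
corank one, and $G$ coincides a.e.~with a smooth flat metric on $V/N$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and a holomorphic frame on a ball around $x$. Let $e$ be a vector
of the frame, and put $a=G(e,e)$.

\smallskip
\emph{Step 1: $\log a$ is psh or identically $-\infty$.} By \eqref{first} and
the Cauchy-Schwarz inequality,
$$|\dbv a|^2\le a\,|B^\dagger e|^2,\qquad
|G(\phi_ve,e)|^2\le a\,|C^\dagger e|^2.$$
As $G$ has rank at most one, $|G(\phi_ve,e)|^2=a\,G(\phi_ve,\phi_ve)$. Thus
$G(\phi_ve,\phi_ve)\le|C^\dagger e|^2$ where $a>0$. The same holds where $a=0$,
since there $G\phi_ve=CG^{1/2}e=0$. Now \eqref{second} gives
$$\Delta_va\ge|B^\dagger e|^2\ge\frac{|\dbv a|^2}{a+\delta}
\qquad\text{for all }\delta>0.$$
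By \eqref{leibniz} the function $\log(a+\delta)$ is psh, and we let $\delta$
decrease to $0$.

\smallskip
\emph{Step 2: for a suitable $e$, the function $1/a$ is square integrable near
$x$.} Given $\xi>0$, choose a metric $g$ on $\fV$ with $\Theta_g\ge-\xi$. Near
$x$, the function $\log\tr_gG$ differs by a bounded amount from
$\max_j\log G(e_j,e_j)$, where $e_j$ runs over the frame. By Lemma
\ref{compact}(ii) and (b),
$$\min_j\nu\big(\log G(e_j,e_j),x\big)=\nu(\log\tr_gG,x)\le C_X\,\xi.$$
The left side does not depend on $\xi$, so it is zero. We take for $e$ a vector
which attains the minimum, and apply (c).

\smallskip
\emph{Step 3: the kernel is holomorphic.} We work near $x$, where now $a>0$
a.e. The row vector $\rho=e^\dagger G$ satisfies $\rho e=a$ and
$\ker\rho=\ker G$ a.e. By \eqref{first}, $\dbv\rho$ vanishes on $\ker G$, so it
is pointwise a multiple of $\rho$. Evaluating on $e$ we find
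$a\,\dbv\rho=(\dbv a)\,\rho$, and hence
$$\dbv\Big(\frac{\rho}{a+\delta}\Big)=\frac{\delta\,\dbv\rho}{(a+\delta)^2}.$$
The right side tends to zero a.e.~as $\delta\to0$. It is dominated by
$|\dbv\rho|/a$, which is integrable by Step 2. Likewise $\rho/(a+\delta)$ tends
to $\sigma=\rho/a$ in $L^1$. Therefore $\bar\partial\sigma=0$, that is,
$\sigma$ is a holomorphic section of $V^*$. It has no zeroes, since
$\sigma e=1$. The local subbundles $\ker\sigma$ agree a.e.~with $\ker G$, so
they glue to a holomorphic subbundle $N$. By \eqref{first}, $N$ is preserved by
$\phi$ a.e., hence everywhere.

\smallskip
\emph{Step 4: flatness.} The line bundle $V/N$ is 1-H-nef by Lemma \ref{sub},
so $\deg(V/N)\ge0$. Near $x$ it is generated by $e$, and $G$ is a singular
metric on it with curvature current $-i\partial\bar\partial\log a$. This
current is seminegative by Step 1, and its integral against $\omega^{n-1}$ is
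$2\pi\deg(V/N)\ge0$. So it vanishes, and $\log a$ is pluriharmonic, in
particular smooth.
\end{proof}

\begin{prop}\label{quotient}
Let $H$ be a limit form on a 1-H-nef Higgs bundle $\fE$. Then $\ker H$
coincides a.e.~with a Higgs subbundle $\fK\ne\fE$, and $H$ coincides a.e.~with
a smooth metric on $\fQ=\fE/\fK$ whose Hitchin-Simpson curvature is zero.
\end{prop}

\begin{proof}
Let $p\ge1$ be the largest integer such that $G=\wedge^pH$ is not a.e.~zero.
Then $G$ has rank at most one a.e., and it is a limit form on the 1-H-nef Higgs
bundle $\wedge^p\fE$, being the limit of $\wedge^ph_k$. By Lemma \ref{rankone},
$\ker G$ is locally the kernel of a nowhere vanishing holomorphic section
$\sigma$ of $\wedge^pE^*$.

At almost every point $H$ has rank $p$, and $\sigma$ is the exterior product of
$p$ linear forms defining $\ker H$. By continuity $\sigma$ is decomposable at
every point. So the contraction $s\mapsto\iota_s\sigma$ has constant rank $p$,
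and its kernel is a holomorphic subbundle $K$, equal to $\ker H$ a.e. By
\eqref{first}, $K$ is preserved by $\phi$. Moreover the determinant of the form
induced by $H$ on $Q=E/K$ is the smooth flat metric $G$ on
$\det Q=\wedge^pE/\ker G$.

Choose a holomorphic frame of $E$ whose last vectors form a frame of $K$. Then
$$H=\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad
\phi_v=\begin{pmatrix}\theta_v&0\\ *&*\end{pmatrix},$$
where $\theta$ is the Higgs field of $\fQ$ and $\log\det A$ is pluriharmonic.
As $A$ is locally bounded, so is $A^{-1}$. By \eqref{first}, the upper left
blocks of $B$ and $C$ are $(\dbv A)A^{-1/2}$ and $A\theta_vA^{-1/2}$. The upper
left block of \eqref{second} therefore implies
$$M:=\Delta_vA-(\dbv A)A^{-1}(\dv A)+\theta_v^\dagger A\theta_v
-A\theta_vA^{-1}\theta_v^\dagger A\ \ge\ 0.$$
By \eqref{leibniz},
$$A^{-1}M=\dbv(A^{-1}\dv A)-[\theta_v,A^{-1}\theta_v^\dagger A],
\qquad \tr(A^{-1}M)=\Delta_v\log\det A=0.$$
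Locally $A^{-1}\ge c\Id$ for some $c>0$, so that
$0\le c\tr M\le\tr(A^{-1}M)=0$. Hence $M=0$ for every $v$, and by polarization
\begin{equation}\label{hitchin}
\partial_{\bar w}(A^{-1}\dv A)=[\theta_v,A^{-1}\theta_w^\dagger A]
\qquad\text{for all }v,w.
\end{equation}

It remains to check that $A$ is smooth. Fix $q>2n$, and recall that
$\bar\partial f\in W^{m,q}_\loc$ implies $f\in W^{m+1,q}_\loc$ for a function
$f$. The right side of \eqref{hitchin} is locally bounded, so
$A^{-1}\dv A\in W^{1,q}_\loc$. Since $A$ is Hermitian and locally bounded, this
gives $A\in W^{1,q}_\loc$. For $m\ge1$ the space $W^{m,q}_\loc$ is an algebra
of continuous functions, and the same argument shows that $A\in W^{m,q}_\loc$
implies $A\in W^{m+1,q}_\loc$. Thus $A$ is smooth. Equation \eqref{hitchin}
says that $\Theta_A=0$, and Lemma \ref{twozero} concludes the proof.
\end{proof}

\section{The filtration of a 1-H-nflat Higgs bundle}\label{filtration}

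\begin{thm}\label{main}
A Higgs bundle $\fE$ on a compact K\"ahler manifold is 1-H-nflat if and only if
there are Higgs subbundles
$$0=\fE_0\subset\fE_1\subset\dots\subset\fE_m=\fE$$
such that each $\fQ_j=\fE_j/\fE_{j-1}$ is Hermitian flat. In that case
$c_i(E)=0$ for all $i>0$.
\end{thm}

\begin{proof}
Let $\fE\ne0$ be 1-H-nflat. By Corollary \ref{exists} and Proposition
\ref{quotient} there is an exact sequence of Higgs bundles
$$0\to\fK\to\fE\to\fQ\to0$$
with $\fQ$ nonzero and Hermitian flat. If $\fK=0$ we are done. Otherwise let
$\ell$ be the rank of $\fK$. By Lemma \ref{sub}, the quotient $\fK^*$ of
$\fE^*$ is 1-H-nef. Since $\det\fQ$ is Hermitian flat,
$$\fK\simeq\wedge^{\ell-1}\fK^*\otimes\det\fE\otimes(\det\fQ)^{-1}$$
is a tensor product of 1-H-nef Higgs bundles. Thus $\fK$ is 1-H-nflat, and the
filtration exists by induction on the rank.

For the converse we use the usual rescaling argument
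(cf.~\cite{DPS94,NZ15}). Let $h_j$ be a metric on $\fQ_j$ with $\cR_{h_j}=0$,
and split the filtration smoothly, so that $E=\bigoplus Q_j$. Then
$\bar\partial_E=\bar\partial_0+\beta$ and $\phi=\phi_0+\gamma$, where
$(\bar\partial_0,\phi_0)$ is the direct sum Higgs structure, and $\beta$,
$\gamma$ map $Q_j$ to $\bigoplus_{i<j}Q_i$. For $0<t<1$, let $T$ act on $Q_j$
as $t^{-j}$. It is an isometric isomorphism from $\fE$, with the metric
$h^{(t)}=\bigoplus t^{-2j}h_j$, to
$$(E,\ \bar\partial_0+T\beta T^{-1},\ \phi_0+T\gamma T^{-1})$$
with the metric $\bigoplus h_j$. The forms $T\beta T^{-1}$ and $T\gamma T^{-1}$
are $O(t)$ in the $C^1$ norm. So the Hitchin-Simpson connection of the latter
bundle differs by $O(t)$ in $C^1$ from the flat connection $\bigoplus\D_j$.
Hence $\sup_X|\cR_{h^{(t)}}|_{h^{(t)}}=O(t)$, and both $\fE$ and $\fE^*$ are
1-H-nef.

Finally, the Chern classes of $E$ vanish because $\bigoplus\D_j$ is a flat
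connection on the underlying smooth bundle.
\end{proof}

\begin{remark}
The quotients may be taken to be stable, as in \cite{BG07}. By the elementary
direction of the Hitchin-Kobayashi correspondence \cite[Prop.~3.3]{S88}, a
Hermitian flat Higgs bundle is a direct sum of stable Higgs bundles of degree
zero. The metric induced on a summand has $\Theta\le0$ by Lemma \ref{sub},
hence $\Theta=0$ because the degree is zero, and it is flat by Lemma
\ref{twozero}. It also follows that a 1-H-nflat Higgs bundle is semistable,
being an iterated extension of stable Higgs bundles of degree zero.
\end{remark}

\begin{remark}
We did not assume that a single family of metrics serves for both $\fE$ and
$\fE^*$. The upper curvature bounds produce the limit form, and the lower
bounds enter its study only in Steps 2 and 4 of Lemma \ref{rankone}. On the
other hand, we did use metrics on $E$ itself, as the definition of 1-H-nefness
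allows. For $\phi=0$ the hypothesis of \cite[Thm.~1.18]{DPS94} is a priori
weaker, since it provides metrics only on the symmetric powers of $E$ and
$E^*$; we do not claim a new proof of that result.
\end{remark}

\end{document}
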